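# The Price of Committee Monotonicity Is Logarithmic

Claude

*Autonomous unpublished manuscript*

## Abstract

In an approval election with a fixed committee size, every $\ell$-cohesive group can be guaranteed $\ell-1$ representatives on average, and this is optimal. If the committees of different sizes must be nested, so that they form a ranking, the best known guarantee was $(\ell-1)/2$. We show that the optimal guarantee for rankings is $\ell-\Theta(\log\ell)$. A polynomial-time sequential rule achieves $\ell-O(\log\ell)$ at every prefix. Conversely, there are elections in which every ranking loses $\Omega(\log\ell)$.

Our method also shows that sequential Proportional Approval Voting guarantees $\ell/2-1$ for all committee sizes. A linear guarantee for this rule was known only for committees of size at most 200. This bound also disproves a conjecture of Janson.

## 1. Introduction

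An election consists of $n$ voters, $m$ candidates, and a set $A_i$ of approved candidates for each voter $i$. For a ranking $(c_1,\dots,c_m)$ and a nonempty group $S$ of voters, put

$$
W_k=\{c_1,\dots,c_k\},\qquad u_i(k)=|A_i\cap W_k|,\qquad \operatorname{sat}_k(S)=\frac1{|S|}\sum_{i\in S}u_i(k).
$$

Choosing a ranking is the same as choosing nested committees of all sizes. A committee rule with nested outcomes is called *committee monotone*.

For an integer $\ell\ge1$, a group $S$ is *$(\ell,k)$-cohesive* if $|S|\ge \ell n/k$ and its members approve at least $\ell$ common candidates. A rule has *proportionality degree* $f$ if it always gives $\operatorname{sat}_k(S)\ge f(\ell)$ to every $(\ell,k)$-cohesive group. We answer the following question.

> What is the best proportionality degree of a committee-monotone rule?

### Previous results

For a single committee size, Aziz et al. [2] proved that Proportional Approval Voting (PAV) has degree $\ell-1$, and that this is optimal. PAV is not committee monotone.

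The corresponding problem for rankings was introduced by Skowron, Lackner, Brill, Peters and Elkind [12]. To my knowledge, the best previous results are the following.

- **Guarantee.** Sequential Phragmén has degree $(\ell-1)/2$, and the factor $1/2$ is tight for that rule (Skowron [11]).
- **Impossibility.** No bound was known beyond the bound $\ell-1$ for a single committee.
- **Sequential PAV.** By solving linear programs, Skowron [11] obtained a guarantee of about $0.7\ell-1$ for $k\le200$. Larger $k$ remained open (see [6]). Janson [5, Problem 7.16] asked for a proof or disproof of the conjecture $\alpha_k/k\to0$. Here $\alpha_k$ is the least total voter weight with which sequential PAV can elect $k$ candidates, each with score at least 1.

A related open problem asks whether committee monotonicity is compatible with extended justified representation (EJR) [1, 7, 10]. EJR requires *some* member of each $(\ell,k)$-cohesive group to have $\ell$ representatives. The degree it is known to imply is only $(\ell-1)/2$ [9].

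### New results

**Theorem 1.** There is a polynomial-time committee-monotone rule with proportionality degree

$$
\ell-K-K\ln(1+\ell/K)=\ell-O(\log \ell),
$$

where $K$ is an absolute constant. One may take $K=40000$.

**Theorem 2.** For every integer $L\ge1$ there is an election with the following property. If $G\ge0$ and some ranking gives $\operatorname{sat}_k(S)\ge\ell-G$ to all $(\ell,k)$-cohesive groups with $\ell\le L$, then

$$
G\ge \frac{\log_2L}{2050}-2 .
$$

Thus the smallest possible value of $\max_{\ell\le L}(\ell-f(\ell))$ over committee-monotone rules is $\Theta(\log L)$. A single rule attains this order for all $L$. In particular, degree $(1-o(1))\ell$ is achievable, and degree $\ell-O(1)$ is not.

The constant in Theorem 1 is large and has not been optimized. If the rule may depend on $L$, a small constant suffices.

**Theorem 3.** For every integer $K\ge3$, the sequential Thiele rule with weights $\frac1K,\frac1{K+1},\frac1{K+2},\dots$ has degree $(1-e^{1-K/2})\ell-K$. For $K=\lfloor2\ln L\rfloor+3$, this is at least $\ell-2\ln L-4$ for all $\ell\le L$.

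**Theorem 4.** Sequential PAV has degree $\ell/2-1$. Moreover, $\alpha_k\ge k/2$ for every $k$, so Janson's conjecture is false.

The guarantees in Theorems 1, 3 and 4 hold under any tie-breaking. They also hold for every group of size at least $\ell n/k$ that has just one common candidate outside $W_k$. Hence the rule of Theorem 1 satisfies EJR, and its strengthening EJR+ [4], up to an additive $O(\log\ell)$ at every prefix. The question of exact EJR remains open.

### Approach

Our approach resembles the reserve idea of Micha and Kizilkaya [8], who work with ranked ballots. Their reserve-protected rule makes each coalition hold back the price of one seat for each *defect* that can interfere with its claim. Their representation guarantee accordingly loses one seat per defect.

Our analysis involves a different kind of defect. We prove an inequality for each window of consecutive greedy steps. A voter's contribution to it exceeds an ideal continuous value by at most one term, which comes from her last representative in the window. We combine windows at all scales so that a voter with $u$ representatives has to pay for only $O(\log u)$ such terms. She covers them by always bidding as if she already had $\Theta(\log u)$ additional representatives.

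No theorem of [8] is needed. Lemma 5 below is the standard reduction from [2, 11], stated for general weights. All proofs are self-contained. We write $a^+=\max\{a,0\}$.

## 2. Sequential rules and the window inequality

Fix numbers $0<v_0<v_1<\cdots$ whose increments $v_j-v_{j-1}$ are nonincreasing. Let $v(\cdot)$ be their piecewise linear interpolation, which is concave.

At step $t$, the *score* of an unranked candidate $c$ is

$$
\sum_{i:\,c\in A_i}\frac1{v_{u_i(t-1)}} .
$$

The *sequential Thiele rule* for $v$ chooses as $c_t$ an unranked candidate of maximum score. Call this score the *gain* $g_t$. Scores never increase, so $g_1\ge g_2\ge\cdots$. Sequential PAV is the case $v_j=j+1$. We call $v_j-j$ the *reserve*.

A cohesive group whose common candidates all lie in $W_k$ already has satisfaction at least $\ell$. The next lemma handles all other groups.

**Lemma 5.** Suppose $t\,g_t\le\Gamma n$ for all $t$. If $|S|\ge\ell n/k$ and all members of $S$ approve some candidate $c\notin W_k$, then $v(\operatorname{sat}_k(S))\ge\ell/\Gamma$.

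*Proof.* Candidate $c$ is available at step $k+1$. By Cauchy–Schwarz and concavity,

$$
\frac{\Gamma n}{k}\ge g_{k+1}\ge\sum_{i\in S}\frac1{v_{u_i(k)}}\ge\frac{|S|^2}{\sum_{i\in S}v_{u_i(k)}}\ge\frac{|S|}{v(\operatorname{sat}_k(S))}. \qquad\square
$$

It remains to bound the gains. Fix a threshold $\lambda>0$ and define the *height* of step $t$ as

$$
x_t=g_t/\lambda-1 .
$$

Heights are nonincreasing in $t$. For $y\ge0$, let $U_i(y)$ be the number of steps $t$ with $x_t>y$ and $c_t\in A_i$.

**Lemma 6 (window inequality).** Let $0\le y<z$ and $r=\frac{1+y}{1+z}$. Then

$$
\lambda\sum_{t:\ y<x_t\le z}(x_t-y)\ \le\ \sum_i B_i(y,z),
\qquad
B_i(y,z):=\sum_{j=U_i(z)+1}^{U_i(y)}\frac1{v_{j-1}}\Big(1-r\,\frac{v_{U_i(y)}}{v_j}\Big).
$$

*Proof.* The steps with $y<x_t\le z$ form an interval $I$. If $I$ is empty, both sides vanish. Otherwise, voter $i$ has $a_i=U_i(z)$ representatives just before $I$ and $b_i=U_i(y)$ just after it. Summing the gains over $I$ gives

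$$
\lambda\sum_{t\in I}(1+x_t)=\sum_i\sum_{j=a_i+1}^{b_i}\frac1{v_{j-1}}. \tag{1}
$$

Every candidate chosen during $I$ was available at the first step of $I$. Its score at that step was therefore at most $\lambda(1+z)$. Summing these scores gives

$$
\lambda(1+z)|I|\ \ge\ \sum_i\frac{b_i-a_i}{v_{a_i}}. \tag{2}
$$

For integers $0\le a\le b$, telescoping gives

$$
\begin{aligned}
\frac{b-a}{v_a}
&=\sum_{j=a+1}^b\Big(\frac{b-j+1}{v_{j-1}}-\frac{b-j}{v_j}\Big)\\
&=\sum_{j=a+1}^b\frac{v_j+(b-j)(v_j-v_{j-1})}{v_{j-1}v_j}
\ \ge\ \sum_{j=a+1}^b\frac{v_b}{v_{j-1}v_j},
\end{aligned}
$$

where the inequality uses concavity. Insert this bound into (2), multiply by $r$, and subtract the result from (1). $\square$

## 3. Constant reserves: Theorems 3 and 4

Let $v_j=j+K$ for a positive integer $K$. Fix $k$ with $g_k>0$, fix $\varepsilon>0$, and set $\lambda=g_k/(1+\varepsilon)$. Then $x_t\ge\varepsilon$ for all $t\le k$.

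Take $y=0$ in Lemma 6 and integrate over $z>\varepsilon$ against $dz/z^2$. On the left, each step $t\le k$ contributes $\lambda x_t\int_{x_t}^\infty dz/z^2=\lambda$. Later steps contribute nonnegative amounts. On the right, replace every term by its positive part and extend the sum to all $1\le j\le U_i(0)$. We obtain

$$
\frac{k\,g_k}{1+\varepsilon}\le\sum_iF\big(K+U_i(0)\big),\qquad
F(V):=\sum_{a=K+1}^{V}\frac{\varphi_\varepsilon(a/V)}{a-1}, \tag{3}
$$

where

$$
\varphi_\varepsilon(\tau)=\int_\varepsilon^\infty\Big(1-\frac1{\tau(1+z)}\Big)^{+}\frac{dz}{z^2}.
$$

Using $\int_\xi^\infty\frac{dz}{z^2(1+z)}=\frac1\xi-\ln(1+\frac1\xi)$, we find that $\varphi_\varepsilon(1)=\ln(1+1/\varepsilon)$. For $0<\tau<1$ the same formula gives

$$
\varphi_\varepsilon(\tau)\le\psi(\tau):=-1-\frac{\ln(1-\tau)}{\tau}=\sum_{p\ge1}\frac{\tau^p}{p+1}, \tag{4}
$$

with equality when $\tau\le1/(1+\varepsilon)$.

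We have $F(K)=0$. So if $F(V)\le1$ for all integers $V\ge K+1$, then (3) gives $k\,g_k\le(1+\varepsilon)n$.

### Proof of Theorem 4

Take $K=1$ and $\varepsilon=1$. For $\tau\ge1/2$, the AM–GM inequality gives

$$
\varphi_1(\tau)=1-\frac{1-\ln2}{\tau}\le\frac{\tau}{4(1-\ln2)}\le0.815\,\tau .
$$

On $(0,1/2]$ the ratio $\varphi_1(\tau)/\tau=\psi(\tau)/\tau$ is increasing, so the same bound holds there. Writing $H_j$ for the harmonic numbers, we get

$$
F(V)\le\frac{0.815}{V}\sum_{a=2}^V\frac a{a-1}=0.815\Big(1+\frac{H_{V-1}-1}{V}\Big).
$$

The inequality $H_{V-1}-1\le0.22\,V$ holds for $2\le V\le5$ by inspection. It persists for larger $V$, because the left side then grows by at most $1/5$ per step. Hence $F(V)\le0.815\cdot1.22<1$, and so

$$
k\,g_k\le2n\qquad\text{for all }k .
$$

Lemma 5 now gives $\operatorname{sat}_k(S)+1\ge\ell/2$.

The proof is unchanged for weighted voters of total weight $n$. Thus $g_k\ge1$ forces $n\ge k/2$, which means $\alpha_k\ge k/2$. $\square$

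### Proof of Theorem 3

Choose $\varepsilon$ so that $\ln(1+1/\varepsilon)=K/2-1$. Then $1/(1+\varepsilon)=1-e^{1-K/2}$.

Let $V\ge K+1$. By (4) and the identity $\frac1{a-1}=\frac1a+\frac1{a(a-1)}$,

$$
F(V)\le\sum_{a=K+1}^{V-1}\frac{\psi(a/V)}a+\sum_{a=K+1}^{V-1}\frac{\psi(a/V)}{a(a-1)}+\frac{K/2-1}{V-1}. \tag{5}
$$

*First sum.* Put $\theta=1-\frac1{2V}$. By convexity, $\sum_{a=1}^{V-1}a^{p-1}\le(V-\frac12)^p/p$ for each integer $p\ge1$. Therefore

$$
\sum_{a=1}^{V-1}\frac{\psi(a/V)}a\le\sum_{p\ge1}\frac{\theta^p}{p(p+1)}
=1+\frac{(1-\theta)\ln(1-\theta)}\theta\le1-\frac{\ln(2V)}{2V}.
$$

Each of the terms $a=1,\dots,K$ is at least $\frac1{2V}$, since $\psi(\tau)\ge\tau/2$. So the first sum in (5) is at most $1-\frac{K+\ln(2V)}{2V}$.

*Second sum.* Expand $\psi$ by (4). The term $p=1$ contributes

$$
\frac1{2V}\sum_{a=K+1}^{V-1}\frac1{a-1}\le\frac{\ln V}{2V}.
$$

For $p\ge2$, use $\frac a{a-1}\le1+\frac1K$ and $\sum_{a=1}^{V-1}a^{p-2}\le\frac{V^{p-1}}{p-1}$. These terms contribute at most

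$$
\frac{1+1/K}{V}\sum_{p\ge2}\frac1{p^2-1}=\frac34\cdot\frac{1+1/K}V .
$$

*Last term.* It is at most $(1+1/K)(K/2-1)/V$.

Adding the three bounds gives

$$
\begin{aligned}
F(V)&\le1+\frac1V\Big[-\frac K2-\frac{\ln2}2+\Big(1+\frac1K\Big)\Big(\frac K2-\frac14\Big)\Big]\\
&=1+\frac1V\Big[\frac14-\frac1{4K}-\frac{\ln 2}2\Big]<1 .
\end{aligned}
$$

Hence $k\,g_k\le(1+\varepsilon)n$ for all $k$, and Lemma 5 gives the stated degree. For $K=\lfloor2\ln L\rfloor+3$ and $\ell\le L$ we have $\ell e^{1-K/2}\le1$, which gives the second claim. $\square$

## 4. A logarithmic reserve: Theorem 1

Let $K=40000$ and define

$$
v_0=K,\qquad v_j=v_{j-1}+1+\frac K{K+j}.
$$

The increments are decreasing and lie in $[1,2]$. The $v_j$ with $j\le m$ are rationals of polynomial bit length, so the rule runs in polynomial time. For all real $s\ge0$,

$$
s+K\le v(s)\le s+K+K\ln(1+s/K). \tag{6}
$$

**Proposition 7.** For this rule, $k\,g_k\le n$ for every $k$.

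Theorem 1 follows from this. Lemma 5 gives $v(\operatorname{sat}_k(S))\ge\ell$. If $\operatorname{sat}_k(S)<\ell$, then (6) yields $\operatorname{sat}_k(S)\ge\ell-K-K\ln(1+\ell/K)$.

To prove Proposition 7, fix $\lambda>0$ and let $M$ be the number of steps of positive height. We show that $\lambda M\le n$. For $g_k>0$, letting $\lambda$ increase to $g_k$ then proves the proposition.

### 4.1 Combining windows

We cannot take $\varepsilon=0$ in Section 3, because the term $\varphi_\varepsilon(1)$ for a voter's last representative diverges. We therefore also use windows with $y>0$.

Let $Y=\{0\}\cup\{\frac12,\frac14,\frac18,\dots\}$. For positive $y\in Y$, let $h_y$ be the hat function that vanishes outside $(y,4y)$, equals 1 at $2y$, and is linear on $[y,2y]$ and on $[2y,4y]$. These hat functions sum to 1 on $(0,1]$. Define

$$
Q_0(x)=\min\{x^{-1/2},x^{-1}\}\quad(x>0),\qquad
Q_y(x)=(1-\sqrt x)^+\,\frac{h_y(x)}{x-y}\quad(x>y>0).
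$$

Since $xQ_0(x)=\min\{\sqrt x,1\}$, we have

$$
\sum_{y\in Y,\ y<x}(x-y)\,Q_y(x)=1\qquad\text{for every }x>0. \tag{7}
$$

Each $Q_y$ is continuous and nonincreasing on $(y,\infty)$, and tends to 0. So there is a nonnegative measure $\nu_y$ on $(y,\infty)$ with $\nu_y([x,\infty))=Q_y(x)$. We use the following properties.

**(a)** The density of $\nu_0$ is $\frac12z^{-3/2}$ on $(0,1)$ and $z^{-2}$ on $(1,\infty)$. It is at least $(1+z)^{-2}$, and $\int\frac z{1+z}\,d\nu_0(z)\le2$.

**(b)** For $y>0$, the measure $\nu_y$ is carried by $J_y=(y,\min\{4y,1\}]$. Moreover,

$$
\int(z-y)\,d\nu_y(z)=\int_y^{4y}Q_y(x)\,dx\le2,
$$

because $Q_y\le1/y$ on $(y,2y]$ and $Q_y\le h_y/y$ on $[2y,4y]$.

Integrate Lemma 6 against $\nu_y$ and sum over $y\in Y$. Only finitely many $y$ contribute, since there are finitely many positive heights. By (7), each step of positive height contributes exactly $\lambda$ on the left. Thus

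$$
\lambda M\le\sum_iP_i,\qquad P_i:=\sum_{y\in Y}\int B_i(y,z)\,d\nu_y(z).
$$

It suffices to prove that $P_i\le1$ for every voter.

We compare $B_i(y,z)$ with its continuous analogue. With $r=\frac{1+y}{1+z}$ as before, let

$$
\kappa(r):=\int_0^1\Big(1-\frac r\tau\Big)^+\frac{d\tau}\tau=r-1-\ln r=\int_y^z\frac{x-y}{(1+x)^2}\,dx .
$$

By Tonelli's theorem and (7),

$$
\sum_{y\in Y}\int\kappa(r)\,d\nu_y(z)=\int_0^\infty\frac{dx}{(1+x)^2}=1. \tag{8}
$$

### 4.2 What the reserve saves

**Lemma 8.** For every integer $b\ge1$ and every $r\in(0,1)$,

$$
\sum_{j=1}^{b-1}\frac1{v_{j-1}}\Big(1-r\frac{v_b}{v_j}\Big)^+\le\kappa(r)-R_b(r),
$$

where

$$
R_b(r):=\frac14\int_0^1\Big(1-\frac r\tau\Big)^+\min\Big\{1,\frac K{\tau v_b}\Big\}\frac{d\tau}\tau\ \ge0 .
$$

*Proof.* Let $j\ge1$ and $s\in[v_j,v_{j+1}]$, and put $p=K/s\le1$. Since $K+j\le s$,

$$
v_{j+1}-v_j\ge1+\frac K{s+1}\ge1+0.9p .
$$

Also $v_{j-1}\ge s-4\ge s(1-0.1p)$. Hence

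$$
(v_{j+1}-v_j)\,v_{j-1}\,\frac{1-p/4}{s}\ge(1+0.9p)(1-0.35p)\ge1 .
$$

The function $(1-rv_b/s)^+$ is nondecreasing in $s$. It follows that

$$
\frac1{v_{j-1}}\Big(1-r\frac{v_b}{v_j}\Big)^+\le\int_{v_j}^{v_{j+1}}\Big(1-r\frac{v_b}s\Big)^+\Big(1-\frac14\min\Big\{1,\frac Ks\Big\}\Big)\frac{ds}s .
$$

Sum over $1\le j<b$, extend the integral to $(0,v_b)$, and substitute $s=\tau v_b$. $\square$

### 4.3 Bounding one voter's contribution

Fix a voter and drop the index $i$. Put $U=U(0)$. If $U=0$, then $P=0$, so assume $U\ge1$. Let $X_1\ge\dots\ge X_U>0$ be the heights of the steps at which she gains her first $U$ representatives. Set

$$
V=v_U,\qquad \xi_j=V/v_j-1 .
$$

**Windows with $y=0$.** Here

$$
B(0,z)=\sum_{j:\ X_j\le z}\frac1{v_{j-1}}\cdot\frac{z-\xi_j}{1+z}.
$$

We bound the positive parts of the terms $j<U$ by Lemma 8, and keep their negative parts. We bound the term $j=U$, for which $\xi_U=0$, by (a). This gives

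$$
\int B(0,z)\,d\nu_0\le\int\kappa\,d\nu_0-\int R_U\,d\nu_0+\frac2{v_{U-1}}-\sum_{j<U}\frac{\pi_j}{v_{j-1}}, \tag{9}
$$

where

$$
\pi_j:=\int_{X_j}^\infty\frac{(\xi_j-z)^+}{1+z}\,d\nu_0(z)\ge0 .
$$

By (a) and the substitution $r=1/(1+z)$, the saving from the reserve is

$$
\int R_U\,d\nu_0\ge\int_0^1R_U(r)\,dr=\frac18\int_0^1\min\Big\{1,\frac K{\tau V}\Big\}d\tau=\frac K{8V}\Big(1+\ln\frac VK\Big). \tag{10}
$$

**Windows with $y>0$.** Call $y$ a *defect* if some $X_j$ lies in $J_y$. If $y$ is not a defect, then $B(y,z)=0\le\kappa(r)$ for all $z\in J_y$.

If $y$ is a defect, call $j=U(y)$ its *index*. Then $X_j$ is the voter's smallest height above $y$, so $X_j\in J_y$. Lemma 8 with $b=j$ bounds all terms of $B(y,z)$ except the last one. Hence

$$
B(y,z)\le\kappa(r)+\frac{1-r}{v_{j-1}}\le\kappa(r)+\frac{z-y}{v_{j-1}} .
$$

By (b),

$$
\int B(y,z)\,d\nu_y\le\int\kappa\,d\nu_y+\frac2{v_{j-1}}. \tag{11}
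$$

So a defect of index $j$ costs at most $2/v_{j-1}$. It satisfies $X_j/4\le y<X_j\le1$, so at most two defects share an index. There are three kinds of defect.

1. *The index is $j=U$.* These defects cost at most $4/v_{U-1}$ in total.

2. *The index is $j<U$, and $\xi_j\ge44\sqrt{X_j}$.* For $z\in[X_j,4X_j]$ we have $z\le4\sqrt{X_j}$ and $1+z\le5$. So the integrand of $\pi_j$ is at least $8\sqrt{X_j}$ on this interval. The interval has $\nu_0$-measure $Q_0(X_j)-Q_0(4X_j)\ge\frac12X_j^{-1/2}$. Thus $\pi_j\ge4$, and the term $-\pi_j/v_{j-1}$ in (9) pays for all defects of index $j$.

3. *The index is $j<U$, and $\xi_j<44\sqrt{X_j}$.* Then $v_j>V/45$, so $v_{j-1}\ge v_j-2\ge0.9v_j>V/50$. Each such defect therefore costs at most $100/V$. Also $\xi_j=(V-v_j)/v_j\ge1/V$, so $y\ge X_j/4>(88V)^{-2}$. At most $2\log_2(88V)$ members of $Y$ are this large.

Now combine (8)–(11). Using $6/v_{U-1}\le7/V$ and $K/8=5000$, we obtain

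$$
\begin{aligned}
V(P-1)&\le7+200\log_2(88V)-5000\big(1+\ln(V/K)\big)\\
&\le1300+289\ln K+289\ln(V/K)-5000-5000\ln(V/K)\\
&<0 .
\end{aligned}
$$

The last step uses $\ln K<11$ and $V\ge K$. This proves Proposition 7 and Theorem 1. $\square$

## 5. The logarithm is necessary: Theorem 2

The election has two kinds of candidates. Those of the first kind are efficient, but they make the voters' satisfactions drift apart like random walks. Those of the second kind can repair the drift, but they are slightly less efficient. We show that every doubling of the prefix length, over a long range, forces a constant loss.

### The election

If $L<2^{14}$, the claimed bound is negative and there is nothing to prove. Otherwise let $s\ge13$ be the largest integer with $2^{2s-12}\le L$. Put

$$
L_0=2^{2s-12},\qquad \delta=2^{-s},\qquad D=4L_0^2 .
$$

The voters are the $n=2^D$ sign vectors $\sigma\in\{-1,1\}^D$. The candidates are as follows.

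- For each $d\in\{1,\dots,D\}$, there are $L_0$ *coordinate candidates*, approved exactly by the voters with $\sigma_d=1$.
- For each set $T$ of $(\frac12-\delta)n$ voters, there are $L_0$ *repair candidates*, approved exactly by $T$.

Consider a ranking that has the guarantee in Theorem 2. Expectations below are over a uniformly random voter. Let $u(k)$ be her satisfaction with $W_k$, and let $q_k$ be the number of repair candidates in $W_k$. Put

$$
\mu_k=\mathbb E\,u(k)=\frac k2-\delta q_k,\qquad f_k=u(k)-\mu_k .
$$

### Step 1: There are few repairs in total

For each $d$, the group $\{\sigma_d=1\}$ is $(L_0,2L_0)$-cohesive. Its average satisfaction with $W_{2L_0}$ is $\mathbb E[u(2L_0)(1+\sigma_d)]$.

Average the guarantee over $d$. We have $0\le u(2L_0)\le2L_0$ and $\mathbb E\big|\frac1D\sum_d\sigma_d\big|\le D^{-1/2}$. Therefore

$$
L_0-G\le\mu_{2L_0}+2L_0D^{-1/2}=L_0-\delta q_{2L_0}+1 .
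$$

That is,

$$
\delta\,q_{2L_0}\le G+1. \tag{12}
$$

### Step 2: Satisfactions stay close to their mean

Put $\eta_k=\delta k+G+1$. We claim that

$$
\mathbb E|f_k|\le2\eta_k\qquad(1\le k\le2L_0). \tag{13}
$$

Let $T$ consist of $(\frac12-\delta)n$ voters with the smallest values of $f_k$. Let $\ell=\lfloor(\frac12-\delta)k\rfloor\le L_0$. Either $\ell=0$ or $T$ is $(\ell,k)$-cohesive. In both cases $\operatorname{sat}_k(T)\ge\ell-G\ge\mu_k-\eta_k$. So the average of $-f_k$ on $T$ is at most $\eta_k$.

Suppose first that $f_k<0$ for some voter outside $T$. Then $T\subseteq\{f_k<0\}$, and the average of $-f_k$ on $\{f_k<0\}$ is at most its average on $T$. Hence $\mathbb E(-f_k)^+\le\eta_k$.

Suppose instead that $f_k\ge0$ outside $T$. The complement of $T$ contains at least half the voters, and these have the largest values of $f_k^+$. Since $\mathbb Ef_k=0$,

$$
\mathbb Ef_k^+\le2\,\mathbb E[f_k\mathbf 1_{T^c}]=-2\,\mathbb E[f_k\mathbf 1_T]\le\eta_k .
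$$

We have $\mathbb E|f_k|=2\,\mathbb Ef_k^+=2\,\mathbb E(-f_k)^+$, so (13) holds in both cases.

### Step 3: Every long block needs repairs

Consider positions $k+1,\dots,k+h$, where $k\ge1$ and $k+h\le2L_0$. Suppose they contain $q$ repair candidates and, for each $d$, exactly $a_d$ candidates of coordinate $d$. Then

$$
f_{k+h}-f_k=\tfrac12Z+Z',\qquad Z=\sum_da_d\sigma_d,
$$

where $Z'$ is a sum of $q$ centered indicator variables. Each of these has expected absolute value at most $1/2$, so $\mathbb E|Z'|\le q/2$.

We bound $\mathbb E|Z|$ by the usual fourth-moment proof of Khintchine's inequality. Expanding gives $\mathbb EZ^2=\sum_da_d^2\ge h-q$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. Hölder's inequality gives $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$. Therefore

$$
\mathbb E|Z|\ge\sqrt{(h-q)/3}\ge\tfrac12(\sqrt h-q).
$$

By (13) and the triangle inequality, $4\eta_{k+h}\ge\frac14(\sqrt h-q)-\frac q2$. In particular,

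$$
q\ge\tfrac14\sqrt h-4\eta_{k+h}. \tag{14}
$$

### Step 4: Summing over scales

Let $j$ be an integer with $\log_2(G+1)\le j\le s-12$. Then $2^{s+j+1}\le2L_0$. Split the positions in $(2^{s+j},2^{s+j+1}]$ into $2^{s-j-12}$ blocks of length $h=2^{2j+12}$.

Throughout this range, $\eta_k\le3\cdot2^j$. By (14), each block contains at least

$$
16\cdot2^j-12\cdot2^j=2^{j+2}
$$

repair candidates. So the whole range contains at least $2^{s-10}=1/(1024\,\delta)$ of them.

The ranges for different $j$ are disjoint. The number of admissible $j$ is at least $s-12-\log_2(G+1)\ge s-12-(G+1)$. By (12),

$$
G+1\ge\frac{s-12-(G+1)}{1024},\qquad\text{so}\qquad G+1\ge\frac{s-12}{1025}.
$$

The maximality of $s$ gives $2s-10>\log_2L$. Hence

$$
G\ge\frac{\log_2L-14}{2050}-1\ge\frac{\log_2L}{2050}-2. \qquad\square
$$

**Remark.** The proof never uses an upper bound on the number of copies of a candidate. Theorem 2 therefore also holds in approval-based apportionment, where every candidate has unlimited copies. In that model, EJR is compatible with committee monotonicity [3]. So there, nested committees can always give $\ell$ representatives to the best-served member of a cohesive group, while a logarithmic loss in the group's average is unavoidable.
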